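# The optimal Combes–Thomas rate in a spectral gap: extremality of the Kronig–Penney model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let H be a magnetic Schrödinger operator with nonnegative potential and a spectral gap (a,b). Prodan, Garcia and Putinar gave an explicit decay rate for its resolvent in the gap, and asked for the best rate obtainable from spectral information. We find the best dimension-independent rate in terms of a and b, at every energy in the gap, whenever b ≤ 2a. It is the rate of the Kronig–Penney model with first gap (a,b). The same holds for the density matrix. For wider gaps we give an explicit necessary and sufficient condition for this model to be extremal. We also show that the Prodan–Garcia–Putinar rate can be strictly increased for every gap, energy and dimension, by an explicit amount in dimensions d ≥ 2.

## 1. Introduction

Let Ω ⊂ ℝ^d be open, let A ∈ L²_loc(Ω;ℝ^d), let 0 ≤ V ∈ L¹_loc(Ω), and put p = −i∇+A. Let H = p²+V be the operator defined by closing its quadratic form on C_c^∞(Ω). For 0<a<b, let 𝒮_d be the class of all such operators with σ(H)∩(a,b)=∅. Write G=b−a, let P be the spectral projection onto [0,a], and let 1_x be the indicator of the unit ball centred at x.

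Fix E∈(a,b). Call q *admissible in dimension d* if there is one constant C such that

$$\|1_x(H-E)^{-1}1_y\|\le Ce^{-q|x-y|}\qquad\text{for all }H\in\mathcal S_d\text{ and all }x,y.\tag{1}$$

Let R_d be the supremum of the admissible q. The radius of the balls is immaterial. By scaling, R_d(a,b,E)=√a R_d(1,b/a,E/a), so **we take a=1 from now on**.

For μ≥0 let q_μ be the positive root of

$$(E-1+q^2)(b-E-q^2)=4\mu q^2.\tag{2}$$

For q≥0, the left side exceeds the right exactly when q<q_μ. Also q_μ ≤ √(b−E), and q_μ is strictly decreasing in μ.

### Previous results

Exponential decay goes back to Combes and Thomas [CT]. The square-root behaviour of the rate at the gap edges is due to Barbaroux, Combes and Hislop [BCH].

Prodan, Garcia and Putinar [PGP, Theorem 3.1] obtained every rate q<q₁, stated for ball averages on bounded domains. They deduced that P decays at every rate below G/4, provided G<8. They asked for the best possible rate, and observed numerically that G/4 is close to the rate of the Kronig–Penney model. I know of no larger rate for this class in the literature; see [BBR] for a survey.

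Later work has gone in other directions. Shen [S] treats trace-ideal norms. Faure [F] treats operators D†D on manifolds; for a gap close to (n,n+2) his rate is √(n+3)−√(n+2), below the value 1/(2√n) given by the formula of [PGP]. In one dimension there are conformal-mapping and potential-theoretic bounds [KK, EL], which do not use the sign of V. Kao and Osting [KO] solve a different extremal problem, that of maximizing the relative width of a gap.

### New results

Let 1<E<b<4 and k=√E. Put

$$\omega(z)=-\sqrt z\,\cot\frac{\pi\sqrt z}{2},\qquad c=\omega(b)>0,\qquad D=\frac{\omega(b)-\omega(E)}{b-E}>0 .$$

The Kronig–Penney operator −d²/dx²+2c∑_{n∈ℤ}δ_{πn} has first gap (1,b). Its decay rate γ=γ(E)>0, and a second quantity K, are given by

$$\cosh\pi\gamma=-\cos\pi k-c\,\frac{\sin\pi k}{k},\qquad K=\frac{\tanh(\pi\gamma/2)}{D}.\tag{3}$$

**Theorem 1.** Let 1<E<b<4. Then γ>q₁, and the following hold.

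(a) If γ≤K, then (1) holds with q=γ in every dimension, with C depending only on b and E. Moreover R₁=γ, and R_d>γ for d≥2. Thus min_d R_d=γ. No larger rate is possible, even for smooth potentials on bounded intervals.

(b) If b≤2, then γ<K for every E∈(1,b), so (a) applies throughout the gap.

(c) If γ>K, then K≤R₁<γ. So the Kronig–Penney model is extremal if and only if γ≤K.

Put μ₁=1, μ₂=(1−3G/16)₊, and μ_d=(1−G/4)₊ for d≥3.

**Theorem 2.** Let 1<E<b be arbitrary. Then R_d ≥ q_{μ_d} > q₁ for d≥2, and R₁>q₁.

**Theorem 3.** Let b≤2 and γ̄=max_E γ(E). Then

$$\|1_xP1_y\|\le C(b)\,e^{-\bar\gamma|x-y|}$$

for all d and all H∈𝒮_d. For d=1 the rate γ̄ cannot be increased. For d≥2 and any b with G<8μ_d, the projection P decays at every rate below G/(4√μ_d).

Thus, for b≤2, the Kronig–Penney curve plotted for comparison in [PGP, Figure 1] is itself the optimal universal bound. As that figure suggests, the numerical gain for d=1 is small. For b=2 the rate 0.25 becomes about 0.254 for d=1, where it is optimal, 0.277 for d=2, and 0.288 for d≥3.

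I do not determine R₁ when γ>K, nor R_d for an individual d≥2.

The main step is Proposition 5. It compares the logarithm of the Green function with the Kronig–Penney quasimomentum, as analytic functions of the energy. The imaginary parts are compared on the Kronig–Penney bands. The real parts are compared on *all* the Kronig–Penney gaps, using the eigenvalue ratio inequality of Ashbaugh and Benguria [AB]. Treating rotation and decay as conjugate harmonic functions is classical [JM], and our auxiliary weight is of the Keldysh–Sedov type used in mixed boundary value problems.

## 2. The Kronig–Penney quasimomentum

A *Herglotz function* is an analytic map of the upper half-plane ℂ₊ into itself. Values on ℝ are boundary values from ℂ₊. Put

$$S_0(z)=\frac{\sin\pi\sqrt z}{\sqrt z},\qquad \Delta=\cos\pi\sqrt z+cS_0,\qquad Q(z)=z-c^2-2c\sqrt z\cot\pi\sqrt z .$$

Direct computation gives

$$1-\Delta^2=QS_0^2,\qquad Q=z+c^2-2c\,\Delta/S_0,\qquad \Delta+1=S_0\,(c-\omega).\tag{4}$$

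On (1,b) we have S₀<0 and ω<c, hence Δ<−1 and Q<0. Also Q(b)=0. Since cosh πγ=−Δ(E), (4) gives

$$\sinh^2\frac{\pi\gamma}2=\frac{|\sin\pi k|}{2k}(b-E)D,\qquad K=\frac{b-E}{\sqrt{-Q(E)}}.\tag{5}$$

The function −√z cot π√z is Herglotz, and so is Q. In particular the zero of Q at b is simple, and Q>0 just to the right of b. Let χ=√Q, with values in the open first quadrant. Then Δ/S₀−iχ maps ℂ₊ into the lower half-plane. Define

$$\kappa=\frac i\pi\Big(\log S_0+\log\big(\Delta/S_0-i\chi\big)\Big).$$

Here log S₀ is real on the negative axis, and the second logarithm is principal.

The product formula for the sine shows that −arg S₀ is the Poisson integral of π⌊√λ₊⌋, where λ₊=max(λ,0). Since Re√z is the Poisson integral of √λ₊, the function κ−√z has bounded real part. For real λ,

$$\operatorname{Im}\kappa(\lambda)=0\ \text{ if }Q(\lambda)>0,\qquad \operatorname{Re}\kappa(\lambda)=\lfloor\sqrt{\lambda_+}\rfloor\ \text{ if }Q(\lambda)<0,\qquad \kappa(E)=1+i\gamma.\tag{6}$$

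Indeed, if Q>0 then |Δ−iχS₀|²=1 by (4). If Q<0, then Δ/S₀>0; this follows from (4) for λ≥0 and is evident for λ<0. Hence Δ/S₀−iχ=Δ/S₀+√(−Q) is positive, which gives Re κ. It also gives exp(π Im κ)=|Δ|+√(Δ²−1), and so the value of κ(E).

## 3. One dimension

Let d=1 and 1<E<b<4. We may gauge A away and treat each component of Ω separately. So let Ω be an interval and A=0.

Fix x<y in Ω. Put ℓ=y−x and g(z)=(H−z)⁻¹(x,y). Let s solve −s″+Vs=zs with s(x)=0 and s′(x)=1, and put S(z)=s(y,z). Then

$$S(z)=S(0)\prod_j(1-z/\lambda_j),\qquad S(0)>0,$$

where the λ_j>0 are the Dirichlet eigenvalues on [x,y]. Put

$$N(\lambda)=\#\{j:\lambda_j\le\lambda\},\qquad t=\pi N(1).$$

We need the inequalities

$$0\le t\le\ell,\qquad \pi N(n^2)\ge nt\quad(n=0,1,2,\dots).\tag{7}$$

The second is due to [AB], and we recall the proof. The scaled Prüfer angle at energy ν² satisfies

$$\theta_\nu'=\nu-\nu^{-1}V\sin^2\theta_\nu,\qquad\theta_\nu(x)=0,\qquad N(\nu^2)=\lfloor\theta_\nu(y)/\pi\rfloor .$$

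Since V≥0, we have θ₁(y)≤ℓ. Since |sin nθ|≤n|sin θ|, the function nθ₁ is a subsolution of the equation for θ_n. Hence θ_n≥nθ₁, which proves (7).

The same equation shows that πN(λ)−ℓ√λ₊ is bounded. As −arg S is the Poisson integral of πN,

$$i\log S(z)-\ell\sqrt z\ \text{ has bounded real part on }\mathbb C_+.\tag{8}$$

The bound in (8) depends on V, x and y, and will be used only qualitatively.

Let U=ℂ∖((−∞,1]∪[b,∞)). We first replace g by a bounded zero-free function.

**Lemma 4.** There is an analytic function f on U, positive on (1,b), such that:

(i) 0<|f|≤1;

(ii) |g|≤C|f| on each compact subset of U;

(iii) |arg f+arg S+t|≤7π on ℂ₊, where arg f=0 on (1,b);

(iv) |f(E+iη)|≤C f(E) for real η with |η|≤M.

The constants depend only on b, E, and the compact set or M.

*Proof.* Let ψ be the Weyl solution at the right endpoint of Ω. Put m₁(z)=(H−z)⁻¹(x,x) and m₂(z)=S(z)ψ(y)/ψ(x). The function m₂ is the diagonal Green function at y of the operator on Ω∩(x,∞) with a Dirichlet condition at x. So m₁ and m₂ are Herglotz, and

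$$g=m_1m_2/S.$$

Thus g has no nonreal zeros. Along (1,b), its argument arg m₁+arg m₂+πN drops by π at each zero, counted with multiplicity, and is constant between zeros. Since N is nondecreasing and 0≤arg m_j≤π, g has at most two zeros in U.

On the form domain, |u|²≤½(‖u′‖²+‖u‖²) pointwise. The spectral theorem therefore gives

$$g(z)=\int\frac{\lambda+1}{\lambda-z}\,d\nu(\lambda),$$

where ν is a real measure on σ(H) of total variation at most ½.

Let r(z)=√((z−1)(b−z)), positive on (1,b). For real λ∉(1,b), the function sgn(λ−E) r(z)/(λ−z) has positive real part on U. To see this, take z∈ℂ₊ and write ϑ_λ=arg(z−λ)∈(0,π), which increases with λ. The argument in question is

$$\tfrac12(\vartheta_1+\vartheta_b)-\vartheta_\lambda+\tfrac\pi2\operatorname{sgn}(\lambda-E)\in(-\tfrac\pi2,\tfrac\pi2).$$

The Jordan decomposition of sgn(λ−E)dν now gives rg=h₁−h₂, with h_j analytic on U, real on (1,b), and Re h_j≥0. The h_j are bounded on compact subsets of U, uniformly in H, x and y. Put

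$$f_0=\frac{rg}{(1+h_1)(1+h_2)}=\frac1{1+h_2}-\frac1{1+h_1}.$$

Both fractions on the right lie in the closed disc with diameter [0,1], so |f₀|≤1.

The map w(z)=√((z−1)/(b−z)) takes U conformally onto the right half-plane. For each zero ζ of g, divide f₀ by the Blaschke factor (w−w(ζ))/(w+w(ζ)), which is Herglotz on ℂ₊. Change the sign if necessary, and call the result f. Then (i) and (ii) hold.

Up to sign, fS is a product of at most seven factors: r, m₁, m₂, the two functions (1+h_j)⁻¹, and the reciprocal Blaschke factors. On ℂ₊, the argument of each stays in an interval of length π. Just to the right of 1, arg f+arg S has boundary value −t. This proves (iii).

By (iii), at most seven λ_j lie in (1,b). Remove their factors from S to obtain S̃. With the appropriate sign, B=log(±fS̃) is analytic on U, real on (1,b), and satisfies |Im B|≤14π. Hence B′ is uniformly bounded on compact subsets of U. Since |S̃(E+iη)|≥|S̃(E)|, (iv) follows. ∎

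**Proposition 5.** For real η with |η|≤M,

$$|g(E+i\eta)|\le C(b,E,M)\,e^{-\gamma t-K(\ell-t)}\le C(b,E,M)\,e^{-\min(\gamma,K)\,\ell}.$$

*Proof.* On ℂ₊ define

$$F=-i\log f-t(\kappa-1),\qquad \phi(z)=\frac{\chi(z)}{(z-E)(z-b)}.$$

Let Γ={λ∈ℝ : Q(λ)<0}∖(1,b).

*Step 1: boundary values.* Almost every real λ falls into one of three cases.

- If Q(λ)>0, then φ>0. Also Im F=−log|f|≥0, by (6) and Lemma 4(i). So Im(Fφ)≥0.
- If λ∈Γ, then φ=i|φ|. Put n=⌊√λ₊⌋. Lemma 4(iii), (6) and (7) give Re F ≥ πN(λ)−nt−7π ≥ −7π. So Im(Fφ)≥−7π|φ|.
- If λ∈(1,b), then F and φ are purely imaginary. So Fφ is real.

Both F and χ continue analytically across (1,b), and F(E)=iJ with J=−log f(E)−tγ. By (5), the residue of Fφ at E is J/K. Hence

$$\Phi(z)=F(z)\phi(z)-\frac{J/K}{z-E}$$

is analytic at E and satisfies

$$\operatorname{Im}\Phi\ge-7\pi|\phi|\,\mathbf 1_\Gamma\quad\text{a.e. on }\mathbb R.\tag{9}$$

The number I=∫_Γ|φ|dλ depends only on b and E. It is finite because |χ|=Im χ on Γ, χ is Herglotz, and Γ has positive distance from E and b.

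*Step 2: Φ is the Poisson integral of its boundary values.* We use the Hardy classes H^p and the Smirnov class N⁺, transplanted from the disc to ℂ₊; see [D]. The boundary measure is dλ/(1+λ²).

By (8), Lemma 4(iii) and Section 2,

$$F=(\ell-t)\sqrt z+F_1,\qquad \operatorname{Re}F_1\text{ bounded}.$$

So F₁∈H³ by M. Riesz's theorem, and F₁(iη)=O(log η) as η→∞. Since χ takes values in a quadrant, χ∈H^{3/2}. The functions √z, (z−E)⁻¹ and (z−b)⁻¹ take values in half-planes, so they belong to N⁺. As N⁺ is an algebra, Φ∈N⁺.

The boundary values of Φ are integrable. Away from E and b we have |Fφ|≤const·(1+|F₁|)|χ|, and Hölder's inequality applies. Near b it applies again, because φ=O(|λ−b|^{−1/2}). Near E, Φ is analytic. Smirnov's theorem now gives Φ∈H¹, which proves the claim.

*Step 3: behaviour at infinity.* By Step 2 and (9), for η>0,

$$\eta\operatorname{Im}\Phi(i\eta)=\frac1\pi\int\frac{\eta^2}{\lambda^2+\eta^2}\operatorname{Im}\Phi(\lambda)\,d\lambda\ge-7I .$$

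Since χ(iη)/√(iη)→1, we have iηΦ(iη)→ℓ−t−J/K as η→∞. Therefore J/K−(ℓ−t)≥−7I. This says that

$$-\log f(E)\ge\gamma t+K(\ell-t)-7KI.$$

Lemma 4(ii) and (iv), together with 0≤t≤ℓ, finish the proof. ∎

## 4. Proof of Theorem 2

In this section b>1 is arbitrary. Each p_j is symmetric on the form domain, and ∑‖p_ju‖²≤‖H^{1/2}u‖². So p_j is infinitesimally H-bounded. The operators

$$H_j(\xi)=H+2\xi p_j+\xi^2,\qquad\xi\in\mathbb C,$$

form an analytic family on the domain of H, and H_j(ξ)*=H_j(ξ̄). For real ξ we have H_j(ξ)=e^{−iξx_j}He^{iξx_j}, which has the same gap as H.

Rotate coordinates so that x−y points along the positive first axis. If H₁(is)−z is invertible for all s∈[0,q], then

$$\|1_x(H-z)^{-1}1_y\|\le e^{2q}\,\|(H_1(iq)-z)^{-1}\|\,e^{-q|x-y|}.\tag{10}$$

This is the argument of [CT]. For compactly supported u and v, the function

$$\xi\mapsto\langle e^{-i\bar\xi x_1}u,(H_1(\xi)-z)^{-1}e^{-i\xi x_1}v\rangle$$

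is analytic near the segment [0,iq] and constant for real ξ. So its values at 0 and iq agree.

The gain for d≥2 comes from the next lemma: a gap forces some kinetic energy into the transverse directions. The idea is related to the commutator inequalities of Payne–Pólya–Weinberger type in [HS].

**Lemma 6.** For u∈Ran P, ‖p₁u‖² ≤ μ_d G⁻¹⟨u,(b−H)u⟩.

*Proof.* For d=1, use λ≤1≤(b−λ)/G on [0,1].

Let d≥2, m=min(d−1,2) and τ=mG/4. The gap implies

$$\langle(H_j(\xi)-1)u,(H_j(\xi)-b)u\rangle\ge0\qquad(\xi\in\mathbb R).$$

Averaging over ξ=±√τ gives

$$\langle u,(H+\tau-1)(H+\tau-b)u\rangle+4\tau\|p_ju\|^2\ge0 .$$

Use this for j=2,…,m+1 in the inequality ∑‖p_ju‖²≤⟨u,Hu⟩. We obtain ‖p₁u‖²≤⟨u,ρ(H)u⟩, where

$$\rho(\lambda)=\lambda+G^{-1}(\lambda+\tau-1)(\lambda+\tau-b).$$

Now ρ(1)=1−τ(G−τ)/G≤μ_d. Since 1−τ≤μ_d and 0<b−τ≤b, also ρ(0)=(1−τ)(b−τ)/G≤μ_d b/G. By convexity, ρ(λ)≤μ_d(b−λ)/G on [0,1]. ∎

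### The bound R_d ≥ q_{μ_d}

Let 0≤q<q_{μ_d}. Put E′=E+q², X=E′−1 and Y=b−E′. Then X,Y>0, and ϑ=2q√(μ_d/(XY)) satisfies ϑ<1.

For w in the domain of H write u=Pw and v=w−u. As in [PGP], we test against v−u. For z=E+iη,

$$\operatorname{Re}\langle v-u,(H_1(iq)-z)w\rangle=\langle u,(E'-H)u\rangle+\langle v,(H-E')v\rangle+4q\operatorname{Re}\langle v,ip_1u\rangle.\tag{11}$$

Call the first two terms on the right T₁ and T₂. Then T₁≥X‖u‖² and T₂≥Y‖v‖². Since (b−λ)/G≤(E′−λ)/X for λ≤1, Lemma 6 gives ‖p₁u‖²≤μ_dT₁/X. So the last term in (11) has modulus at most ϑ(T₁+T₂). Hence

$$\|(H_1(iq)-z)w\|\ge(1-\vartheta)\min(X,Y)\,\|w\|.$$

The same bound holds for the adjoint, so the operator is invertible. This applies to every smaller q as well. By (10),

$$\|1_x(H-E-i\eta)^{-1}1_y\|\le\frac{e^{2q}\,e^{-q|x-y|}}{(1-\vartheta)\min(X,Y)}\qquad(\eta\in\mathbb R).\tag{12}$$

### The bound R₁>q₁

Let d=1 and q=q₁, so that XY=4q². We claim that there is ε>0 such that

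$$\|(H_1(\pm is)-E)w\|\ge\varepsilon\|w\|\qquad\text{for all }H\in\mathcal S_1\text{ and }|s-q|\le\varepsilon.$$

Together with (10) and the invertibility already proved for 0≤s<q, this gives R₁>q₁. By reflection it suffices to treat the sign +.

Suppose the claim fails. Then there are sequences of operators H, unit vectors w and numbers s→q with (H₁(is)−E)w→0. We suppress the index. Pairing with w and taking real parts shows that ⟨w,Hw⟩ is bounded. So ‖pw‖ is bounded, and we may replace s by q.

The right side of (11) equals

$$\langle u,(1-H)u\rangle+\langle v,(H-b)v\rangle+X(\|u\|^2-\|pu\|^2)+Y\|v+2iqY^{-1}pu\|^2 .$$

All four terms are nonnegative, so each tends to zero. Write w₁≈w₂ if (H+1)^{−1/2}(w₁−w₂)→0, and put ṽ=iYv/(2q). Then Hu≈u, Hṽ≈bṽ and pu≈ṽ. Substituting these into (H₁(iq)−E)w≈0 gives pṽ≈u.

Thus, modulo ≈, H₁(ξ) acts on the pair (u,ṽ) by the matrix

$$\begin{pmatrix}1+\xi^2&2\xi\\2\xi&b+\xi^2\end{pmatrix}.$$

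Its lower eigenvalue is 1 at ξ=0 and tends to infinity with ξ. So it equals E at some ξ>0. The corresponding eigenvector (c₁,c₂) has both entries nonzero.

Since u⊥ṽ, the vectors w̃=c₁u+c₂ṽ have norms bounded below, and (H₁(ξ)−E)w̃≈0. However, (H₁(ξ)−E)⁻¹(H+1)^{1/2} is uniformly bounded, because H₁(ξ) has the gap (1,b) and H≤2H₁(ξ)+2ξ² as forms. Hence w̃→0, a contradiction. ∎

## 5. Comparing the rates

**Lemma 7.** Let 1<E<b<4.

(i) γ>q₁.

(ii) If b≤2, then γ<K.

(iii) If γ≤K, then γ<q_{μ₂}.

*Proof of (i).* The partial fraction expansion of the tangent and (3) give

$$\sum_{n\in2\mathbb Z+1}\frac1{(n+i\gamma)^2-E}=\frac{\pi\sin\pi k}{2k(\cos\pi k+\cosh\pi\gamma)}=-\frac{\pi}{2c}=\sum_{n\in2\mathbb Z+1}\frac1{n^2-b}.$$

Suppose γ≤q₁. Then E+γ²<b. For |n|≥3, the real part of each term on the left is therefore smaller than the corresponding term on the right. So the reverse inequality holds for n=±1. With X=E+γ²−1 it reads

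$$-\frac X{X^2+4\gamma^2}>-\frac1G.$$

That is, X(G−X)<4γ², which contradicts γ≤q₁.

*Preliminaries for (ii) and (iii).* Put α=E−1, β=b−E and

$$\Lambda=\frac4\pi D=\frac{16}{\pi^2}\sum_{n\ge1}\frac{4n^2}{(4n^2-b)(4n^2-E)}.$$

The series comes from the partial fraction expansion of the cotangent. The sine product gives

$$\frac{|\sin\pi k|}{\pi k}=\frac\alpha2\prod_{n\ge2}\Big(1-\frac{\alpha}{n^2-1}\Big)\le\frac\alpha2e^{-3\alpha/4}.$$

Using (5), then αe^{−3α/4}<½, and finally (3), we get

$$\gamma^2\le\frac{\alpha\beta}4e^{-3\alpha/4}\Lambda\le\frac{\beta\Lambda}8,\qquad \frac\gamma K=\frac\Lambda2\cdot\frac{\pi\gamma}2\coth\frac{\pi\gamma}2.\tag{13}$$

*Proof of (ii).* For b≤2 we have 0<β<1, so 2/(2+β)≤1−β/3. Hence

$$\frac\Lambda2\le\frac{16}{\pi^2(2+\beta)}+\frac8{\pi^2}\cdot\frac{64}{49}\sum_{n\ge2}\frac1{4n^2}\le0.811\Big(1-\frac\beta3\Big)+0.171<1-\frac\beta4 .$$

In particular γ²≤β/4. Since u coth u≤1+u²/3, (13) gives γ/K≤(1−β/4)(1+π²β/48)<1.

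*Proof of (iii).* If γ≤K, then (13) gives Λ≤2 and γ²≤β/4. By (2), we must show that

$$\gamma^2(4\mu_2+\alpha-\beta+\gamma^2)<\alpha\beta.$$

The bracket is at most 4(1+α/16−3β/8), which we may assume to be positive. By (13), it suffices to prove

$$\Psi:=\Lambda e^{-3\alpha/4}\Big(1+\frac\alpha{16}-\frac{3\beta}8\Big)<1 .$$

If 8α+6β≥9, then

$$\Psi\le\tfrac18(7+9\alpha)e^{-3\alpha/4}\le\tfrac32e^{-5/12}<1.$$

Otherwise (α,β) lies in the open triangle with vertices (0,0), (9/8,0) and (0,3/2). There

$$\log\Psi\le\log\Lambda-\tfrac{11}{16}\alpha-\tfrac38\beta .$$

The right side is convex, because Λ is a sum of log-convex functions. It vanishes at (0,0), since ω′(1)=π/4. It is negative at the other two vertices, where Λ takes the values

$$\tfrac4\pi\,\omega'(17/8)=2.148\ldots<e^{99/128}=2.167\ldots,\qquad \tfrac8{3\pi}\,\omega(5/2)=1.736\ldots<e^{9/16}=1.755\ldots$$

So it is negative in the open triangle. ∎

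Case (c) of Theorem 1 does occur. If 3≤b<4, the first term of the series already gives Λ>2, so γ>K at every energy in the gap.

## 6. Sharpness, and proof of Theorem 1

For an L-periodic potential W, let Δ_W be half the trace of the monodromy matrix. In a gap, put γ_W=L⁻¹ arccosh|Δ_W|.

**Lemma 8.** Let W≥0 be an even, L-periodic, finite sum of Dirac combs with |Δ_W|>1 on [1,b]. Then R₁≤γ_W(E). This remains true if (1) is required only for smooth potentials on bounded intervals.

*Proof.* Mollify W with an even nonnegative kernel. As its width tends to zero, the discriminants converge locally uniformly. We obtain smooth, even, periodic V≥0 with |Δ_V|>1 on [1,b], and with γ_V(E) arbitrarily close to γ_W(E).

The corresponding operator H on ℝ belongs to 𝒮₁. Its Green function is a product of Floquet solutions, so (1) fails for q>γ_V(E).

Dirichlet eigenfunctions on (−nL,nL) extend by odd reflection to bounded solutions on ℝ. Their eigenvalues therefore lie in σ(H), so these restrictions also belong to 𝒮₁. Their resolvents at E are uniformly bounded and converge strongly to (H−E)⁻¹. A uniform bound (1) for them would thus pass to H. ∎

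We now split each delta of the Kronig–Penney comb in two. For small ε>0 put h=π/2+cε², define v>0 by v(1+vε)=c(1+2bε²), and let

$$W=v\sum_{n\in\mathbb Z}\big(\delta_{(2n+1)h-\varepsilon}+\delta_{(2n+1)h+\varepsilon}\big).$$

This potential is even and has period 2h. Let u₁, u₂ be the solutions at energy z=ν² with Cauchy data (1,0) and (0,1) at 0. By evenness, Δ_W=2u₁(h)u₂′(h)−1. Explicitly,

$$u_1(h)=\cos\nu h+v\,\frac{\sin\nu\varepsilon}\nu\cos\nu(h-\varepsilon),\qquad u_2'(h)=\cos\nu h+v\cos\nu\varepsilon\,\frac{\sin\nu(h-\varepsilon)}\nu .$$

Taylor expansion gives

$$u_1(h)=(1+v\varepsilon)\cos\tfrac{\pi\nu}2+O(\varepsilon^3),$$

$$(1+v\varepsilon)\,u_2'(h)=\cos\tfrac{\pi\nu}2+\big(c+2c\varepsilon^2(b-z)\big)\,\nu^{-1}\sin\tfrac{\pi\nu}2+O(\varepsilon^3).$$

Therefore

$$\Delta_W(z)+1=S_0(z)\big[c-\omega(z)+2c\varepsilon^2(b-z)\big]+O(\varepsilon^3),\tag{14}$$

uniformly for z∈[1,b] and locally uniformly in b∈(1,4).

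The main term of (14) is at most −c₀(z−1)(b−z) for some c₀>0. So Δ_W<−1 on [1+Cε³, b−Cε³]. At z=E, (14) reads

$$\sinh^2(h\gamma_W)=\sinh^2(\pi\gamma/2)\,\big(1+2c\varepsilon^2/D\big)+O(\varepsilon^3).$$

Thus hγ_W=πγ/2+cKε²+O(ε³), and

$$\gamma_W(E)=\gamma+\frac{2c}\pi(K-\gamma)\,\varepsilon^2+O(\varepsilon^3).\tag{15}$$

Now carry out this construction, after rescaling, for the slightly larger gap (1−ε^{5/2}, b+ε^{5/2}). For small ε, the resulting potential satisfies |Δ_W|>1 on all of [1,b]. Since γ, K and c depend smoothly on the gap edges, (15) still holds with error O(ε^{5/2}). Lemma 8 then shows that

$$R_1\le\gamma\ \text{ always},\qquad R_1<\gamma\ \text{ if }K<\gamma.\tag{16}$$

*Proof of Theorem 1.* The inequality γ>q₁ and part (b) are Lemma 7(i) and (ii). Proposition 5 shows that min(γ,K) is admissible for d=1. With (16), this proves (c) and the one-dimensional statements in (a).

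For d≥2 and γ≤K, Lemma 7(iii) gives γ<q_{μ₂}≤q_{μ_d}. So R_d>γ, and (12) applies with q=γ. Its constant is bounded independently of d, because μ_d≤μ₂. ∎

## 7. Proof of Theorem 3

*Decay.* Write P as the Riesz integral over the rectangle with vertices E±iM and −M±iM. Fix q, and take M large in terms of q and b. On the three sides that do not cross the gap,

$$\|(2isp_1-s^2)(H-z)^{-1}\|\le\sup_{\lambda\ge0}\frac{2q\sqrt\lambda+q^2}{|\lambda-z|}\le\frac12\qquad(0\le s\le q).$$

A Neumann series and (10) give decay at rate q on those sides. On the remaining side we use Proposition 5 if d=1, and (12) if d≥2.

For b≤2, choose E to maximize γ and apply Lemma 7(ii) and (iii). This gives the rate γ̄.

For the last assertion of the theorem, choose E=(1+b)/2−G²/(16μ_d). This energy lies in the gap when G<8μ_d, and there q_{μ_d}=G/(4√μ_d).

*Optimality.* Take the smooth L-periodic potentials V from Section 6. As ε and the mollification width tend to zero, Δ_V→Δ locally uniformly in ℂ. So [1,b] lies in the first gap of V, and the maximum γ̄_V of γ_V over that gap tends to γ̄. It remains to show that P cannot decay at a rate q>γ̄_V. This is Kohn's branch point argument [Ko].

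Suppose it does. Then the Bloch fibres P(θ) extend analytically to |Im θ|<q as rank-one idempotents. Let H_θ=(−i∂+θ)²+V act on L-periodic functions, and let M>q². The function tr[P(θ)(H_θ+M)⁻¹] is analytic in this strip. For real θ it equals (λ(θ)+M)⁻¹, where λ is the first band function. So λ extends meromorphically to the strip, and Δ_V(λ(θ))=cos Lθ.

Along θ=π/L+is, with 0≤s≤γ̄_V, this identity forces λ to move from the lower edge of the gap to the critical point of Δ_V in the gap. Differentiating the identity at s=γ̄_V gives sinh(Lγ̄_V)=0, which is false. ∎
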